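# Color Entanglement at Large N from Gauge Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radwan's path integral surgery expresses the entanglement of an $M\times M$ color block of a $U(N)$ matrix model as an average over matrix-valued sources, but leaves that average unevaluated. We compute the entropy at large $N$. For any invariant state of bosonic matrices with planar fourth moments and factorization, at any coupling, we prove $S_M=M^2s+O(M+M^3\ln(eN/M)/N)$. The coefficient $s$ is an explicit function of the one-point functions of quadratic single-trace operators, and the error is optimal up to the logarithm when $M\propto N$. For pure states the same $s$ governs nearly full blocks, and if $s>0$ the entropy is of order $N^2$ at every fixed fraction $0<M/N<1$. At fixed $M$ we evaluate the replica integral for every Rényi index. We verify all hypotheses for the single-matrix ground state with any confining polynomial potential.

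## 1 Introduction

Matrix models have no spatial subregions, so any link between entanglement and geometry in them must involve internal degrees of freedom. The most direct quantity of this kind is the entropy $S_M$ of the entries in an $M\times M$ block of the $N\times N$ matrices.

Radwan [1] showed that replica manifolds for such partitions can be built by correlated averaging over sources. For a color block, the construction reads

$$
\frac{Z_n}{Z_1^n}=\operatorname{Tr}\rho_M^n=\int\prod_{j=0}^{n-1}dK_j\,dJ_j\;\prod_{j=0}^{n-1}\Big\langle e^{2\pi i\operatorname{Tr}J_j\Phi}\,e^{i\operatorname{Tr}K_j\Pi}\,e^{-2\pi i\operatorname{Tr}J_{j+1}\Phi}\Big\rangle . \tag{1.1}
$$

The Hermitian sources are supported in the block, and $Z_n$ can be written as a quiver partition function. Two difficulties are pointed out in [1]. Obtaining an answer in a large-$N$ theory with adjoint fields is hard. Also, these sources do not couple to the single-trace operators of the holographic dictionary.

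We resolve both difficulties for small blocks and, in pure states, for nearly full blocks. For one matrix in a time-reversal invariant state, with $\Phi$ centered and $\lambda=M/N$, the large-$N$ answer is

$$
\frac{S_M}{N^2}=\begin{cases}\lambda^2s+O\big(\lambda^3\ln\frac e\lambda\big),\\[1mm] (1-\lambda^2)s+O\big((1-\lambda)^2\ln\frac e{1-\lambda}\big)&\text{(pure states)},\end{cases}
$$

where

$$
s=g(\nu-\tfrac12),\qquad \nu^2=\frac{\langle\operatorname{Tr}\Phi^2\rangle\langle\operatorname{Tr}\Pi^2\rangle}{N^4},\qquad g(x)=(1+x)\ln(1+x)-x\ln x .
$$

The upper bounds come from subadditivity. The work is in the matching lower bounds, which show that averaging over a subgroup of the gauge group already forces this much entropy.

Section 2 illustrates the mechanism on a single row. Section 3 proves the general law, and section 4 returns to (1.1). Section 5 treats the single-matrix model, and section 6 discusses holography and open problems. Technical estimates are in the appendices.

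### 1.1 Relation to previous work

We use the extended Hilbert space definition of $\rho_M$ from section 5 of [1]. Block entanglement of gauge-fixed wave packets was proposed in [2], and the related target space entanglement was studied at weak coupling in [3].

The edge-mode term $\langle\ln d_R\rangle$ is familiar from lattice gauge theory [4]. Frenkel and Hartnoll [5] evaluated it for a semiclassical fuzzy sphere, using the rank-two representations that also appear in our section 2. See [6] for further developments and [7] for a review. Our estimate needs no semiclassical background and covers representations of rank proportional to $N$.

For classical invariant random matrices, the limits of fixed corners were classified in [8]. We borrow the row-by-row use of the chain rule from Bubeck and Ganguly [9], who studied classical Wishart matrices. Leverrier [10] used $U(K)$ invariance and Howe duality to prove a Gaussian de Finetti theorem for bosonic vectors. To our knowledge, the entropy law below and the large-$N$ value of (1.1) are new.

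## 2 A simple example

This section is a sketch. The proofs are in section 3.

Take one matrix, write $A=(\Phi+i\Pi)/\sqrt2$, and consider its first row and column. They contain oscillators $b_l=A_{1l}$ and $c_l=A_{l1}$, where $l$ takes $K=N-1$ values. Rescale $\Phi$ and $\Pi$ so that $\langle b_lc_l\rangle=0$, and let $f$ be the mean occupation of each oscillator. Their entropy is at most $2Kg(f)$.

The $b$'s and $c$'s transform in conjugate representations of $U(K)$. With $w$ and $\bar w$ quanta present, the possible highest weights are

$$R=(w-t,0,\dots,0,-(\bar w-t)).$$

Here $t$ counts singlet pairs, which are removed by $Z=\sum_lb_lc_l$. On this representation,

$$Z^\dagger Z=t\,(w+\bar w+K-1-t).$$

Planar counting gives $\langle Z^\dagger Z\rangle=O(N)$, so $t=O(1)$. It also gives $w,\bar w=Kf+O(\sqrt N)$. The typical representation therefore has $\ln d_R\approx2Kg(f)$.

An invariant state is maximally mixed on each irreducible representation, so its entropy is at least $\langle\ln d_R\rangle$. The two bounds meet, and no wavefunction was needed.

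## 3 Entropy via gauge averaging

### 3.1 Setting up the problem

Consider $d$ Hermitian matrices with

$$[\Phi^a_{ij},\Pi^b_{kl}]=i\delta^{ab}\delta_{il}\delta_{jk},$$

and denote all $2d$ positions and momenta by $\xi^\alpha$. Let $\rho$ be a density matrix that commutes with $U(N)$, where $N\ge2$. Any other fields, such as fermions, have been traced out. We shift by multiples of the identity so that $\langle\operatorname{Tr}\xi^\alpha\rangle=0$, which changes no entropy.

Write $\operatorname{Var}O=\langle O^\dagger O\rangle-|\langle O\rangle|^2$. Our hypothesis is that, for all $\alpha,\beta$ and some $\delta\le1$,

$$
\langle\operatorname{Tr}(\xi^\alpha)^4\rangle\le\kappa N^3,\qquad \operatorname{Var}\operatorname{Tr}\xi^\alpha\le\kappa N^2,\qquad \operatorname{Var}\operatorname{Tr}\xi^\alpha\xi^\beta\le\delta N^4. \tag{P}
$$

Ordinary 't Hooft scaling in a single phase gives $\kappa=O(1)$ and $\delta=O(N^{-2})$.

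By Schur's lemma, $\frac12\langle\{\xi^\alpha_{ij},\xi^\beta_{kl}\}\rangle=\gamma^{\alpha\beta}\delta_{il}\delta_{jk}$ for $i\neq j$, where

$$
\gamma^{\alpha\beta}=\frac{\operatorname{Re}\big\langle\operatorname{Tr}\xi^\alpha\xi^\beta-N^{-1}\operatorname{Tr}\xi^\alpha\operatorname{Tr}\xi^\beta\big\rangle}{N^2-1}.
$$

Let $\nu_a\ge\frac12$ be the symplectic eigenvalues of $\gamma$, and set

$$
f_a=\nu_a-\tfrac12,\qquad s=\sum_{a=1}^dg(f_a),\qquad \varepsilon(m)=\frac mN\ln\frac{eN}m+\delta .
$$

The function $\varepsilon$ is increasing for $1\le m\le N$. Let $\rho_M$ be the reduced state of the entries with $i,j\le M$, and let $S_M$ be its von Neumann entropy.

**Theorem 1.** *Assume (P) and $f_a\ge f_0>0$ for all $a$. There are positive constants $C,c,\delta_0$, depending only on $d,\kappa,f_0$, with the following properties.*

*(a) For $1\le M\le N$,*

$$-CM^2\varepsilon(M)-CM\;\le\;S_M-M^2s\;\le\;CM .$$

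*(b) If $\rho$ is pure and $k=N-M\ge1$,*

$$|S_M-(N^2-M^2)s|\le CkN\varepsilon(k).$$

*(c) If $\rho$ is pure and $\delta\le\delta_0$, then for every $M$,*

$$S_M\ge cM^2(1-M/N)-CM .$$

Below, $C$ and $c$ denote such constants and may change from line to line.

By Williamson's theorem, $\gamma=T\operatorname{diag}(\nu,\nu)T^{\mathsf T}$ with $T$ symplectic. Since $\nu_a\ge\frac12$, we have $\|T^{-1}\|^2=\|T\|^2\le2\|\gamma\|\le C$. The transformation $\xi\to T^{-1}\xi$ commutes with $U(N)$ and acts separately on each entry together with its conjugate, so it preserves all our entropies.

In the new variables define $A^a=(\Phi^a+i\Pi^a)/\sqrt2$. The $A^a_{ij}$ are independent annihilation operators, and for $i\ne j$,

$$
\langle (A^a_{ij})^\dagger A^b_{kl}\rangle=f_a\delta^{ab}\delta_{ik}\delta_{jl},\qquad\langle A^a_{ij}A^b_{kl}\rangle=0. \tag{3.1}
$$

### 3.2 The representation carried by a strip

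Fix $m\le N/(4d+1)$. Put $K=N-m$ and $p=dm$, so that $K\ge4p$. The *strip* $B$ consists of the oscillators

$$b_{rl}=A^a_{il},\qquad c_{rl}=A^a_{li},\qquad r=(a,i),\quad i\le m<l .$$

Order the $p$ labels $r$ so that the corresponding occupations obey $f_1\ge\dots\ge f_p$. Define

$$E_{rq}=\sum_lb_{rl}^\dagger b_{ql},\qquad\bar E_{rq}=\sum_lc_{rl}^\dagger c_{ql},\qquad Z_{rq}=\sum_lb_{rl}c_{ql}.$$

By (3.1), their means are $Kf_r\delta_{rq}$, $Kf_r\delta_{rq}$ and $0$. Their total fluctuation is

$$X=\sum_{r,q}\big(\operatorname{Var}E_{rq}+\operatorname{Var}\bar E_{rq}+2\operatorname{Var}Z_{rq}\big).$$

Let $R$ label the irreducible representations of $U(K)$, acting on the index $l$, and let $d_R$ be their dimensions.

**Lemma 1.**

$$\langle\ln d_R\rangle\ge2mKs-4p^2g\Big(\frac{Kf_1}{2p}\Big)-\frac{2X}{Kf_0}.$$

*Proof. Step 1: labels.* Let $w_r=E_{rr}$ and $\bar w_r=\bar E_{rr}$. Let $\sigma$ and $\bar\sigma$ be the Young diagrams for the separate $U(K)$ actions on the $b$'s and the $c$'s. The observables $w,\bar w,\sigma,\bar\sigma,R$ commute, so we may treat them as random variables.

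At fixed $w$, the $b$ Hilbert space is $\bigotimes_r\mathrm{Sym}^{w_r}\mathbb C^K$. By Pieri's rule, $\sigma$ has at most $p$ rows, and

$$\Delta_j=\sum_{r\le j}(\sigma_r-w_r)\ge0,\qquad\Delta_p=0. \tag{3.2}$$

The same holds for $\bar\sigma$.

Every highest weight in $V_\sigma\otimes V_{\bar\sigma}^*$ is $\sigma$ plus a weight of $V_{\bar\sigma}^*$, and such weights have nonpositive entries. Combining this with the dual statement gives

$$R=(\mu_1,\dots,\mu_p,0,\dots,0,-\bar\mu_p,\dots,-\bar\mu_1),\qquad0\le\mu_r\le\sigma_r,\quad0\le\bar\mu_r\le\bar\sigma_r .$$

Conservation of the $U(1)$ charge gives $t:=\sum_r(\sigma_r-\mu_r)=\sum_r(\bar\sigma_r-\bar\mu_r)$.

*Step 2: Casimirs.* Write $\mathcal C(\sigma)=\sum_r\sigma_r(\sigma_r+K+1-2r)$. The quadratic Casimir of $R$ is $\mathcal C(\mu)+\mathcal C(\bar\mu)$. Expanding the square of the generators $\sum_r(b^\dagger_{rl}b_{rl'}-c^\dagger_{rl'}c_{rl})$ gives

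$$\mathcal C(\mu)+\mathcal C(\bar\mu)=\mathcal C(\sigma)+\mathcal C(\bar\sigma)-2\sum Z_{rq}^\dagger Z_{rq}.$$

Now $\mathcal C(\sigma)-\mathcal C(\mu)=\sum_r(\sigma_r-\mu_r)(\sigma_r+\mu_r+K+1-2r)$, and $K\ge4p$. Hence

$$2\sum Z_{rq}^\dagger Z_{rq}\ge\|\sigma-\mu\|^2+\|\bar\sigma-\bar\mu\|^2+Kt. \tag{3.3}$$

Normal ordering also gives

$$\sum E_{rq}E_{qr}=\mathcal C(\sigma)-(K-p)\sum_r w_r=\sum_r\sigma_r(\sigma_r+p+1-2r)\ge\|\sigma\|^2,$$

where the inequality holds because $\sigma_r$ is nonincreasing. Therefore

$$X_b:=\sum(E_{rq}-Kf_r\delta_{rq})(E_{qr}-Kf_r\delta_{rq})\ge\|\sigma-Kf\|^2+2Kf\cdot(\sigma-w). \tag{3.4}$$

By (3.2), $f\cdot(\sigma-w)=\sum_{j<p}(f_j-f_{j+1})\Delta_j\ge0$. Define $X_c$ in the same way, so that $X=\langle X_b+X_c+2\sum Z^\dagger Z\rangle$.

*Step 3: dimension.* Every factor of Weyl's formula

$$d_R=\prod_{i<j}\Big(1+\frac{R_i-R_j}{j-i}\Big)$$

is at least one. Keep only the factors with exactly one index in the middle range $p+1,\dots,K-p$. Row $r$ contributes to $\ln d_R$ at least

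$$\sum_{j=p+1}^{K-p}\ln\Big(1+\frac{\mu_r}j\Big)\ge\int_{p+1}^{K-p+1}\ln\Big(1+\frac{\mu_r}z\Big)dz\ge Kg\Big(\frac{\mu_r}K\Big)-2p\,g\Big(\frac{\mu_r}{2p}\Big). \tag{3.5}$$

We used $\int_0^L\ln(1+\mu/z)\,dz=Lg(\mu/L)$. The omitted part of $[0,K]$ has length $2p$, and the integrand is decreasing. The same bound holds for $\bar\mu_r$.

Since $\langle\sum_r(\mu_r+\bar\mu_r)\rangle\le2pKf_1$, Jensen's inequality bounds the expected sum of the $2p$ subtracted terms by $4p^2g(Kf_1/2p)$.

*Step 4: expansion.* The function $g(x)+x\ln x$ is convex, and $x\ln(x/f)-x+f\le(x-f)^2/f$. Together these give

$$g(x)\ge g(f)+g'(f)(x-f)-(x-f)^2/f .$$

Put $\beta_r=g'(f_r)\le1/f_0$. Since $|g''|\le1/f_0$ on $[f_0,\infty)$, summation by parts gives

$$\beta\cdot(w-\sigma)=\sum_{j<p}(\beta_{j+1}-\beta_j)\Delta_j\le f\cdot(\sigma-w)/f_0 .$$

We also have $\beta\cdot(\sigma-\mu)\le t/f_0$ and $\|\mu-Kf\|^2\le2\|\sigma-Kf\|^2+2\|\sigma-\mu\|^2$. Using (3.4),

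$$\sum_rKg(\mu_r/K)\ge Kms+\beta\cdot(w-Kf)-\frac2{Kf_0}\Big(X_b+\|\sigma-\mu\|^2+\frac{Kt}2\Big).$$

Add the barred inequality, apply (3.3), and take expectations. The linear terms vanish because $\langle w\rangle=\langle\bar w\rangle=Kf$. Combining with Step 3 proves the lemma. ∎

**Lemma 2.** *Under (P), $X\le C(m^2N+\delta mN^2)$.*

This is proved in appendix A. Since $g(x)\le1+\ln(1+x)$ and $K\ge N/2$, the two lemmas give

$$\langle\ln d_R\rangle\ge2mKs-CmN\varepsilon(m). \tag{3.6}$$

### 3.3 From strips to blocks

Let $Q$ be any set of entries inside the $m\times m$ block. The group $U(K)$ acts trivially on $Q$, and the reduced state on $QB$ is invariant. By Schur's lemma it has the form $\bigoplus_Rp_R\,\rho_R\otimes\mathbb 1/d_R$. Consequently

$$S(QB)\ge\langle\ln d_R\rangle. \tag{3.7}$$

*Proof of Theorem 1(a).* Let $S^\circ_m$ be the entropy of the off-diagonal entries of the $m\times m$ block. An oscillator with mean occupation $f$ has entropy at most $g(f)$, so

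$$S_m^\circ\le m(m-1)s .$$

By (P) and invariance, each diagonal entry has bounded second moments and hence bounded entropy. Subadditivity and the Araki–Lieb inequality give $|S_M-S_M^\circ|\le CM$. This proves the upper bound.

For the lower bound, take $Q$ to be the off-diagonal part of the $m\times m$ block. Split the strip into parts $B_l$, one for each $l>m$. These parts are permuted by $U(K)$, so strong subadditivity gives

$$S(B|Q)\le\sum_lS(B_l|Q)=K\,(S^\circ_{m+1}-S^\circ_m).$$

By (3.6) and (3.7),

$$S^\circ_{m+1}-S^\circ_m\ge\frac{\langle\ln d_R\rangle-m^2s}K\ge2ms-Cm\,\varepsilon(m).$$

Summing over $m<M$ yields

$$0\le M(M-1)s-S_M^\circ\le CM^2\varepsilon(M) \tag{3.8}$$

for $M\le N/(4d+1)$. For larger $M$, (3.8) holds trivially, because $\varepsilon(M)\ge c$ and $s\le C$. ∎

*Proof of (b).* For a pure state, $S_M$ equals the entropy of the complement of the block. After a permutation of indices, the complement is a $k\times k$ block together with its strip.

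Subadditivity gives $S_M\le(N^2-M^2)s+Ck$. For $k\le N/(4d+1)$, equations (3.6) and (3.7) give $S_M\ge2k(N-k)s-CkN\varepsilon(k)$. The claim follows because $N^2-M^2=2k(N-k)+k^2$ and $k^2\le kN\varepsilon(k)$. For larger $k$ the claim is again trivial. ∎

*Proof of (c).* Choose $\eta>0$ and $\delta_0$ so small that (b) gives $S_{N-k}\ge kNs/2$ whenever $k\le\eta N$. This settles $M\ge M':=N-\lfloor\eta N\rfloor$.

For $M<M'$, order the index pairs $\{i,j\}$ of the $M'$ block and apply the chain rule to each principal $M\times M$ sub-block. By strong subadditivity, each conditional entropy is at least the one obtained by conditioning on all earlier pairs of the $M'$ block. Every pair lies in the same number of sub-blocks. Averaging therefore gives Shearer's inequality,

$$S_M^\circ\ge\frac{M(M-1)}{M'(M'-1)}S^\circ_{M'} .$$

Since $S^\circ_{M'}\ge cN^2-CN$, the claim follows. ∎

**Nearly pure oscillators.** If some $f_a<f_0$, run the argument on the remaining species only. By the Araki–Lieb inequality, dropping an off-diagonal oscillator changes the entropy by at most $g(f_0)$. Parts (a) and (b) then hold with additional errors $2dM^2g(f_0)$ and $2d(N^2-M^2)g(f_0)$. Letting $f_0\to0$ last shows that the leading laws hold without a lower bound on the $f_a$.

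**Optimality.** Appendix B shows that a nonzero planar value of $\langle\operatorname{Tr}\Phi^3\rangle$ makes the deficit $M^2s-S_M$ at least of order $\lambda^3N^2$. Only the logarithm in (a) can therefore be improved at fixed $\lambda$.

## 4 Back to the replica integral

### 4.1 Fixed blocks

**Theorem 2.** *Consider states with $N\to\infty$ that satisfy the hypotheses of Theorem 1 with fixed $d,\kappa,f_0$. Suppose that $\delta\to0$, that $\gamma$ converges, and that $\operatorname{Var}\operatorname{Tr}\xi^\alpha=o(N^2)$. For fixed $M$, the state $\rho_M$ converges in trace norm to $M^2$ copies of the centered Gaussian state with the limiting covariance. In particular, with the limiting values of $f_a$,*

$$\frac{Z_n}{Z_1^n}\longrightarrow\prod_{a=1}^d\big[(1+f_a)^n-f_a^n\big]^{-M^2}. \tag{4.1}$$

*Proof.* Let $\rho_L^\circ$ be the state of the off-diagonal entries of an $L\times L$ block. Let $G_L$ be the product of thermal oscillator states with the same occupations. Since $\ln G_L$ is affine in the number operators, (3.8) gives

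$$D(\rho_L^\circ\|G_L)=L(L-1)s-S_L^\circ\le CL^2\varepsilon(L).$$

By Pinsker's inequality, $\|\rho_L^\circ-G_L\|_1\to0$ at fixed $L$.

To include the diagonal, fix Hermitian $M\times M$ sources $J_\alpha$ and consider

$$\chi(J)=\Big\langle\exp i\sum_\alpha\operatorname{Tr}J_\alpha\xi^\alpha\Big\rangle .$$

Embed the sources in an $L\times L$ block and conjugate them by the discrete Fourier matrix. Invariance leaves $\chi$ unchanged. Each diagonal entry of the conjugated source is at most $M\|J_\alpha\|/L$ in modulus, so its diagonal part has Hilbert–Schmidt norm $O(L^{-1/2})$.

The diagonal and off-diagonal parts couple to commuting operators. Removing the diagonal part thus changes $\chi$ by at most the root mean square of the removed operator, which is

$$O(L^{-1/2})+O\Big(\max_\alpha\sqrt{\operatorname{Var}\operatorname{Tr}\xi^\alpha}\,/N\Big).$$

Take $N\to\infty$ and then $L\to\infty$. This gives

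$$\chi(J)\to\exp\Big(-\tfrac12\sum_{\alpha,\beta}\gamma^{\alpha\beta}\operatorname{Tr}J_\alpha J_\beta\Big).$$

For finitely many oscillators, pointwise convergence of characteristic functions to that of a state implies convergence in trace norm [11]. Finally, $|\operatorname{Tr}\rho^n-\operatorname{Tr}\rho'^n|\le n\|\rho-\rho'\|_1$, and a thermal oscillator has $\operatorname{Tr}\rho^n=[(1+f)^n-f^n]^{-1}$. ∎

No analogous law for $n>1$ and $M\propto N$ can follow from (P) alone. Mixing $\rho$ with the Fock vacuum at weight $N^{-2}$ preserves (P) and the limit of $\gamma$. It also forces $\operatorname{Tr}\rho_M^n\ge N^{-2n}$, so these Rényi entropies drop to $O(\ln N)$. The von Neumann law is stable under this change, which is why we proved it without continuing in $n$.

### 4.2 Averaging over gauge transformations

For a pure state and $k=N-M\le N/(4d+1)$, the sources in (1.1) can be replaced by gauge transformations of the block. Let $\mathcal U(h)$ act by $h\in U(M)$ on the block alone. Schur orthogonality gives

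$$I_n=\int\prod_{j=0}^{n-1}dh_j\prod_{j=0}^{n-1}\big\langle\mathcal U(h_j)\,\mathcal U(h_{j+1})^\dagger\big\rangle=\sum_Rp_R^n\,d_R^{2-2n},\qquad h_n=h_0 .$$

Hence $-\partial_nI_n|_{n=1}=H(p)+2\langle\ln d_R\rangle$, where $H$ is the Shannon entropy.

By Gauss's law, $R$ is conjugate to the representation on the complementary strip. It is specified by $2dk$ nonnegative integers with means $O(N)$, so $H(p)=O(k\ln N)$. The proof of Theorem 1(b) then shows that

$$S_M=-\tfrac12\,\partial_nI_n\big|_{n=1}+O\big(kN\varepsilon(k)\big).$$

For nearly full blocks, the edge modes account for the whole entropy at leading order.

## 5 An application: the single-matrix model

We now take the model used in section 5 of [1], in 't Hooft scaling:

$$H=\operatorname{Tr}\big[\tfrac12\Pi^2+Nv(\Phi/\sqrt N)\big].$$

Here $v$ is any nonconstant polynomial that is bounded below. The singlet ground state is a filled Fermi sea [12]. Let

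$$\mathcal D=\{(y,p):\tfrac12p^2+v(y)\le E_F\},$$

with $E_F$ fixed by requiring the area of $\mathcal D$ to be $2\pi$.

**Theorem 3.** *The ground state satisfies (P) with $\kappa=O(1)$, $\delta=O(1/N)$ and $\operatorname{Var}\operatorname{Tr}\xi^\alpha=o(N^2)$. Its covariance $\gamma$ converges, with*

$$\nu^2\longrightarrow\operatorname{Var}_{\mathcal D}(y)\,\operatorname{Var}_{\mathcal D}(p), \tag{5.1}$$

*where the variances refer to the uniform distribution on $\mathcal D$. The limit exceeds $1/4$ unless $v$ is quadratic. Thus Theorems 1 and 2 apply to every anharmonic $v$, and $S_M$ is of order $N^2$ for every fixed $0<M/N<1$.*

*Proof.* The estimates and (5.1) are established in appendix C.

For the strict inequality, apply an area-preserving affine map that centers $\mathcal D$ and makes its covariance proportional to the identity. Among sets of area $2\pi$, the centered disk uniquely minimizes $\int(y^2+p^2)$, and it has $\nu=1/2$. Equality therefore forces $\mathcal D$ to be an ellipse. Then $v$ is quadratic on an interval, and hence everywhere. ∎

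The model has only $N$ physical coordinates, yet its color entanglement is of order $N^2$. Non-singlet states of the block are what make this possible.

For a purely quartic potential, $\nu$ does not depend on the coupling. Equation (5.1) can be written as $\nu^2=4\pi^2\langle y^2\rangle\langle p^2\rangle/\text{area}^2$, which is invariant under rescalings of $y$ and $p$. We may therefore use the region $p^2+y^4\le1$. In terms of Euler's beta function, its area is $B(\frac14,\frac32)$ and its moments are

$$\langle p^2\rangle=\tfrac27,\qquad\langle y^2\rangle=B(\tfrac34,\tfrac32)/B(\tfrac14,\tfrac32).$$

This gives

$$\nu^2=\frac{864\,\pi^5}{35\,\Gamma(1/4)^8}\approx0.2530,\qquad s\approx0.020 .$$

## 6 Discussion and a look ahead

The average (1.1) involves $O(M^2)$ sources that carry color. The entropy of a small block nevertheless depends only on expectation values of gauge-invariant quadratic operators. In a centered state with $O(d)$ and time-reversal symmetry, Theorem 1 gives

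$$\frac{S_M}{M^2}\simeq d\;g\!\left(\frac{\sqrt{\langle\operatorname{Tr}(\Phi^1)^2\rangle\langle\operatorname{Tr}(\Pi^1)^2\rangle}}{N^2}-\frac12\right),\qquad1\ll M\ll N .$$

Both inputs are responses to single-trace sources. Any bulk description of this color entanglement must reproduce the formula in states that satisfy (P).

Several questions remain open:

- For Yang–Mills matrix models, (P) is the standard planar scaling assumption, but we have proved it only for the single-matrix model.
- At intermediate $M/N$ we determine the order of the entropy in pure states, but not its exact value.
- We do not know whether the logarithm in the error is necessary.
- Blocks that include fermionic entries would need a graded version of Lemma 1.

## Appendix A. Proof of Lemma 2

Up to an additive constant, each $E_{rq}$, $\bar E_{rq}$ and $Z_{rq}$ is a linear combination, with bounded coefficients, of

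$$Y^{\alpha\beta}_{ij}=\sum_{l>m}\xi^\alpha_{il}\xi^\beta_{lj},\qquad i,j\le m .$$

It suffices to bound $\sum_{i,j}\operatorname{Var}Y_{ij}^{\alpha\beta}$ for each $\alpha,\beta$.

**Reduction to classical matrices.** Introduce ancillary matrices $\zeta^\alpha$ with the opposite commutation relations, placed in their Fock vacuum. All entries of $x^\alpha=\xi^\alpha+\zeta^\alpha$ commute. They therefore have a joint probability distribution, which is $U(N)$ invariant.

Each $\zeta^\alpha$ is distributed as a GUE matrix. By (P) and the triangle inequality,

$$\mathbb E\operatorname{Tr}(x^\alpha)^4\le CN^3,\qquad\mathbb E(\operatorname{Tr}x^\alpha)^2\le CN^2,\qquad\operatorname{Var}\operatorname{Tr}x^\alpha x^\beta\le C(\delta N^4+N^2). \tag{A.1}$$

Write $x=x^\alpha$ and $x'=x^\beta$, and let $P$ project on the first $m$ indices. The ancilla vacuum expectation of $(x(1-P)x')_{ij}$ is $Y_{ij}$ plus a constant. Also, $\langle0|O^\dagger O|0\rangle\ge\langle0|O^\dagger|0\rangle\langle0|O|0\rangle$ for any $O$. With $a=\mathbb E\operatorname{Tr}xx'/N$ and Hilbert–Schmidt norms, it follows that

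$$\sum_{i,j}\operatorname{Var}Y_{ij}\le2\,\mathbb E\|Pxx'P-aP\|^2+2\,\mathbb E\|PxPx'P\|^2. \tag{A.2}$$

**Haar averages.** For a fixed traceless matrix $F$, Schur's lemma gives

$$\mathbb E_U\|PUFU^\dagger P\|^2=\frac{m^2-m/N}{N^2-1}\|F\|^2\le\theta\|F\|^2,\qquad\theta=\frac{m^2}{N^2-1}. \tag{A.3}$$

Split $xx'$ into its traceless and trace parts. The first term of (A.2) is then at most a constant times

$$\theta\,\mathbb E\|xx'\|^2+mN^{-2}\operatorname{Var}\operatorname{Tr}xx'\le C(m^2N+\delta mN^2).$$

For the second term, Hölder's inequality reduces the problem to bounding $\mathbb E\operatorname{Tr}W^2$ with $W=(PxP)^2$, and likewise for $x'$. Put

$$\tau=\operatorname{Tr}x^2/N,\qquad u=(\operatorname{Tr}x/N)^2\le\tau,\qquad F=P(x^2-\tau)P .$$

Since $0\le W\le Px^2P=\tau P+F$, we have $\operatorname{Tr}W^2\le\tau\operatorname{Tr}W+\|W\|\|F\|$. Hence

$$\operatorname{Tr}W^2\le2\tau\operatorname{Tr}W+\|F\|^2 .$$

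Average over $U(N)$ at fixed spectrum. By (A.3), $\mathbb E_U\operatorname{Tr}W\le\theta N\tau+mu$ and $\mathbb E_U\|F\|^2\le\theta\operatorname{Tr}x^4$. Using $N\tau^2\le\operatorname{Tr}x^4$,

$$\mathbb E\operatorname{Tr}W^2\le3\theta\,\mathbb E\operatorname{Tr}x^4+2m\,\mathbb E[\tau u].$$

On the event $\tau>2\mathbb E\tau$ we have $\tau u\le\tau^2\le4(\tau-\mathbb E\tau)^2$. Therefore

$$\mathbb E[\tau u]\le2\,\mathbb E\tau\,\mathbb Eu+4\operatorname{Var}\tau\le C(N+\delta N^2). \tag{A.4}$$

So the second term of (A.2) is also at most $C(m^2N+\delta mN^2)$. ∎

## Appendix B. Optimality of the error

Assume the hypotheses of Theorem 1 with $\delta\to0$. Suppose that $\langle\operatorname{Tr}\Phi^3\rangle/N^{5/2}\to m_3$ for $\Phi=\Phi^1$. For $M=\lfloor\lambda N\rfloor$, we show that

$$\liminf_{N\to\infty}\frac{M^2s-S_M}{N^2}\ge c\,m_3^2\lambda^3. \tag{B.1}$$

Let $G$ be the Gaussian state of the block with covariance $\gamma$ in each real component. The occupations of $G$ and $\rho_M$ differ only on the diagonal, by $O(1)$ per entry. Hence

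$$M^2s-S_M=D(\rho_M\|G)+O(M).$$

Measuring the block $\Phi_M$ cannot increase relative entropy. In the state $G$, this measurement produces a GUE matrix $\Gamma$ with variance $\gamma^{11}$. Talagrand's inequality [14] bounds relative entropy with respect to this Gaussian from below by $\mathcal W^2/(2\gamma^{11})$, where $\mathcal W$ is the quadratic Wasserstein distance. Thus $D(\rho_M\|G)\ge c\,\mathcal W^2$.

The Weingarten expansion [15] gives, with $m_j=\langle\operatorname{Tr}\Phi^j\rangle/N^{1+j/2}$ for $j=2,4$,

$$\frac{\mathbb E\operatorname{Tr}\Phi_M^3}{N^{5/2}}=\lambda^3m_3+o(1),$$

$$\frac{\mathbb E\operatorname{Tr}\Phi_M^4}{N^3}=2\lambda^3m_2^2+\lambda^4(m_4-2m_2^2)+o(1)\le C\lambda^3+o(1).$$

Terms containing $\operatorname{Tr}\Phi$ are negligible by Hölder's inequality, because (A.4), applied to $\Phi$, gives $\mathbb Eu^2=o(N^2)$. The GUE matrix has $\mathbb E\operatorname{Tr}\Gamma^3=0$ and $\mathbb E\operatorname{Tr}\Gamma^4\le CM^3$.

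In an optimal coupling, apply Cauchy–Schwarz to

$$\operatorname{Tr}(\Phi_M^3-\Gamma^3)=\operatorname{Tr}\big[(\Phi_M-\Gamma)(\Phi_M^2+\Phi_M\Gamma+\Gamma^2)\big].$$

This gives $(\lambda^3|m_3|-o(1))N^{5/2}\le C\mathcal W(\lambda N)^{3/2}$, which proves (B.1). The single-matrix model has $m_3\ne0$ whenever $y$ has nonzero third central moment on $\mathcal D$.

## Appendix C. Estimates for the Fermi sea

Multiplication by the Vandermonde determinant maps singlet states to states of $N$ fermions [12]. Write the eigenvalues of $\Phi$ as $\sqrt N\,y_j$, and set $\hbar=1/N$ and $p=-i\hbar\partial_y$. By Harish-Chandra's radial formula [13],

$$\operatorname{Tr}\Phi^n\mapsto N^{n/2}\sum_jy_j^n,\qquad\operatorname{Tr}\Pi^n\mapsto N^{n/2}\sum_jp_j^n .$$

Commuting the two quadratic operators gives $\operatorname{Tr}\{\Phi,\Pi\}\mapsto N\sum_j\{y_j,p_j\}$. The ground state fills the lowest $N$ orbitals $\varphi_j$ of $h=p^2/2+v(y)$. Their energies $E_j$ are uniformly bounded, by Weyl's law. In this appendix, constants may depend on $v$.

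**Moments.** Add a constant so that $v\ge0$. In an occupied orbital, taking the real part of $\langle v\varphi,(h-E)\varphi\rangle=0$ gives

$$\langle v^2\rangle+\tfrac12\langle pvp\rangle=E\langle v\rangle+\tfrac{\hbar^2}4\langle v''\rangle\le C,$$

because $\langle v\rangle\le E$ and $|v''|\le C(1+v)$. We also have

$$y^4+v'^2\le C(1+v^2),\qquad p^2\varphi=2(E-v)\varphi,\qquad\langle py^2p\rangle=\operatorname{Re}\langle y^2p^2\rangle+\hbar^2 .$$

Hence $\|o\varphi_j\|\le C$ for $o=y,\,p,\,y^2,\,p^2,\,yp,\,v'(y)$. These bounds survive the bounded shift that centers $y$. They give the first condition in (P).

**Variances.** For a Hermitian one-body operator in a Slater determinant,

$$\operatorname{Var}\sum_jo_j=\sum_{j\le N<l}|\langle\varphi_l,o\varphi_j\rangle|^2\le\sum_{j\le N}\|o\varphi_j\|^2\le CN .$$

This gives the other two conditions in (P), with $\delta=O(1/N)$.

For $o=y$ or $o=p$ the bound improves. Orbitals with $E_j\le E_N-\eta$ contribute at most

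$$\eta^{-2}\sum_{j\le N}\|[h,o]\varphi_j\|^2\le CN\hbar^2/\eta^2 .$$

By Weyl's law, the fraction of occupied orbitals above $E_N-\eta$ tends to zero when $N\to\infty$ and then $\eta\to0$. Thus $\operatorname{Var}\operatorname{Tr}\xi^\alpha=o(N^2)$.

**The limit.** The semiclassical Weyl law says that the position and momentum distributions of the filled orbitals converge to those of the uniform measure on $\mathcal D$. The fourth moment bounds imply that their second moments converge too. The mixed covariance vanishes because the wavefunction is real. This proves (5.1).
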